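\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{tikz}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainconj}{Main Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Eul}{\mathcal E}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Rigid potentials and monodromy]{Rigid potentials and the monodromy of plane curve singularities}
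\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of a theorem of R.~Casals: the integral monodromy module of a plane curve singularity can be read from the mutation class of the quiver of any malleable real Morsification. The proof uses rigid potentials on the quivers of the divides themselves. It consists of a block matrix identity, a left-to-right sweep of a divide, and a dimension count based on A'Campo's theorem on the Lefschetz number of the monodromy. No dg algebras, derived categories or plabic fences are needed. The argument also gives a stronger statement: of the two divides being compared, only one has to be malleable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A real Morsification of a plane curve singularity draws a divide $D$ in a disk, and the divide has a quiver $Q(D)$. S.~Fomin, P.~Pylyavskyy, E.~Shustin and D.~Thurston proposed that the mutation class $[Q(D)]$ is a complete topological invariant:

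\begin{mdframed}[linewidth=0.25pt,nobreak=true]
\begin{mainconj}[{\cite[Conjecture 5.5]{FPST}}]
Let $D,D'$ be divides of real Morsifications of isolated plane curve singularities $(C,0),(C',0)$. Each of these conditions implies the other:
\begin{itemize}
\item[$(i)$] $(C,0)$ and $(C',0)$ are topologically equivalent over $\C$;
\item[$(ii)$] $[Q(D)]=[Q(D')]$.
\end{itemize}
\end{mainconj}
\end{mdframed}

R.~Casals \cite{Casals} proved $(ii)\Rightarrow(i)$ for irreducible singularities with malleable divides. He deduced it from the main theorem of that article, which recovers from $[Q(D)]$, for any malleable $D$, the \emph{integral monodromy module} of $(C,0)$. This is the group $H_1(F;\Z)$, where $F$ is the Milnor fiber, viewed as a $\Z[t,t^{-1}]$-module with $t$ acting by the monodromy $h_*$. Our purpose is to give a simpler proof of his theorem, in the following form:

\begin{mdframed}[linewidth=0.25pt,nobreak=true]
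\begin{mainthm}
Let $D,D'$ be divides of real Morsifications of isolated plane curve singularities $(C,0),(C',0)$, with $D$ malleable. If $[Q(D)]=[Q(D')]$, then $(C,0)$ and $(C',0)$ have isomorphic integral monodromy modules.
\end{mainthm}
\end{mdframed}

The theorem of \cite{Casals} is the case in which $D'$ is malleable as well. The singularities may have any number of branches. As in \cite{Casals}, the module is presented by a matrix attached to an arbitrary quiver in $[Q(D)]$; see Theorem~\ref{thm:formula}.

We keep the starting point of \cite{Casals}. A grading $d$ of the arrows of a quiver $Q$ deforms the exchange matrix to a matrix $\Eul(Q,d)$ over $\Z[t,t^{-1}]$. The quiver $Q(D)$ has a standard grading, for which the cokernel of this matrix is the monodromy module. Two things can go wrong when this grading is carried along a sequence of mutations from $Q(D)$ to $Q(D')$. A mutation might cancel a $2$-cycle whose arrows do not cancel in the matrix. Also, the grading that arrives at $Q(D')$ might not be the standard one. We settle both points using \emph{rigid gradings}, those for which some rigid potential is homogeneous of degree one. There are three steps:

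\begin{enumerate}[label=$(\alph*)$,itemsep=3pt]
\item Rigid gradings can be mutated indefinitely, and the cokernel of $\Eul(Q,d)$ does not change. Given the basic properties of quivers with potential, this is one product of block matrices (Section~\ref{sec:gradings}).
\item The standard grading of a scannable divide is rigid. The Jacobian relations push any cycle to the right until it vanishes (Section~\ref{ssec:existence}).
\item For the divide of any real Morsification, every rigid grading is the standard one up to a coboundary. Rigidity makes a certain linear map surjective, and the dimension of its kernel is then given by A'Campo's identity $\tr h_*=1$ (Section~\ref{ssec:uniqueness}).
\end{enumerate}

The proof in \cite{Casals} is the only earlier one that we know. There, invariance of the cokernel comes from bigraded Ginzburg algebras and the derived equivalences of \cite{KY}. Uniqueness of the grading is proved for plabic fences, through dilation classes, Ladkani's uniqueness theorem for non-degenerate potentials \cite{Ladkani}, and a fixed point argument for pro-unipotent torsors. The cokernel is then identified using Seifert surfaces of positive braids. We use none of these ingredients, and no result of \cite{Casals}. The published results that we do use are stated as Theorems~\ref{thm:QP}, \ref{thm:triangle} and~\ref{thm:classical}. The first two are also inputs to \cite{Casals}, and the third is singularity theory from the 1970s.

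Several ideas below have earlier sources. The use of $\Eul(Q,d)$ and of homogeneous potentials for this problem is due to Casals. The grading and, up to signs, the potential that we put on $Q(D)$ appear in \cite[Section 6.4]{Casals}. The congruence in step $(a)$ is obtained categorically in \cite[Section 3.6]{Casals}. Our computation of it is a $t$-analogue of the matrix form of mutation in \cite{BFZ}, and is close to \cite[Theorem 7.1]{FN}. Graded mutation comes from \cite{AO}, and it is combined with trace spaces to exclude $2$-cycles in \cite{TV}. Moving cycles by Jacobian relations is a known way to prove rigidity, see \cite[Section 8]{DWZ} and \cite{BIRS}; for plabic fences, non-degeneracy is proved in \cite{CG}. The trace expansion in Lemma~\ref{lem:standard} is from \cite{AC00}. The main new ingredient is the dimension count in step $(c)$.

\medskip
\noindent{\bf Conventions}. We write $\Lambda:=\Z[t,t^{-1}]$. For a matrix $X$ over $\Lambda$, the matrix $X^\dagger$ is its transpose with $t$ replaced by $t^{-1}$. A quiver $Q$ has a finite vertex set $Q_0$, a finite arrow set $Q_1$ and no loops. Parallel arrows are allowed. Cycles are oriented, and $Q$ is $2$-acyclic if it has no cycle of length two. The path $ba$ traverses $a$ and then $b$.\hfill$\Box$

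\section{Rigid gradings and an invariant module}\label{sec:gradings}

This section attaches a $\Lambda$-module to a graded quiver. Its goal is Proposition~\ref{prop:transport}, which carries a rigid grading, together with its module, across a mutation class.

\subsection{Graded quivers and their Euler matrices}

A \emph{grading} of $Q$ is a function $d:Q_1\to\Z$. The degree of a path is the sum of the degrees of its arrows. The \emph{coboundary} of a function $g$ on $Q_0$ is given by $\delta g(a):=g(j)-g(i)$ for $a:i\to j$. Two gradings are \emph{gauge equivalent} if they differ by $\delta g$ for some $g:Q_0\to\Z$.

\begin{definition}[Euler matrix, {\cite[(1.1)]{Casals}}]\label{def:euler}
The Euler matrix of a graded quiver $(Q,d)$ is
\[
\Eul(Q,d):=(1-t)I-A+tA^\dagger,\qquad\text{where}\quad A_{ij}:=\sum_{a:j\to i}t^{d(a)}.
\]
Its cokernel is taken as a $\Lambda$-module.\hfill$\Box$
\end{definition}

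\begin{definition}[Graded premutation, {\cite[Section 6]{AO}}]\label{def:premutation}
Let $(Q,d)$ be $2$-acyclic and $k\in Q_0$. The premutation $(\widetilde Q,\widetilde d)$ at $k$ is obtained as follows:
\begin{enumerate}
\item for each pair $a:i\to k$, $b:k\to j$, add an arrow $[ba]:i\to j$ of degree $d(a)+d(b)$;
\item replace each $a:i\to k$ by an arrow $a^*:k\to i$ of degree $1-d(a)$;
\item replace each $b:k\to j$ by an arrow $b^*:j\to k$ of degree $-d(b)$.
\end{enumerate}
Deleting $2$-cycles from $\widetilde Q$ until none is left gives the usual mutation $\mu_k(Q)$.\hfill$\Box$
\end{definition}

\begin{lemma}[Three operations]\label{lem:operations}
The isomorphism class of $\coker\Eul(Q,d)$ is preserved by:
\begin{enumerate}
\item gauge equivalence;
\item deleting the two arrows of a $2$-cycle of degree one;
\item graded premutation.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), adding $\delta g$ to $d$ conjugates both $A$ and $A^\dagger$ by $\diag(t^{g(i)})$.

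For (2), let the arrows be $j\to i$, of degree $r$, and $i\to j$, of degree $1-r$. Together they contribute $-t^r+t^r=0$ to the entry $(i,j)$, and $t^{1-r}-t^{1-r}=0$ to the entry $(j,i)$.

For (3), list the vertex $k$ last. The matrices $A$ of $(Q,d)$ and $\widetilde A$ of $(\widetilde Q,\widetilde d)$ are
\[
A=\begin{pmatrix}A_0&\beta\\ \alpha&0\end{pmatrix},\qquad
\widetilde A=\begin{pmatrix}A_0+\beta\alpha&t\alpha^\dagger\\ \beta^\dagger&0\end{pmatrix},
\]
where the row $\alpha$ records the arrows into $k$ and the column $\beta$ those out of $k$. Setting $E_0:=(1-t)I-A_0+tA_0^\dagger$, we have
\[
\begin{pmatrix}I&\beta\\0&-1\end{pmatrix}
\underbrace{\begin{pmatrix}E_0&t\alpha^\dagger-\beta\\ t\beta^\dagger-\alpha&1-t\end{pmatrix}}_{\Eul(Q,d)}
\begin{pmatrix}I&0\\ \beta^\dagger&-1\end{pmatrix}
=
\underbrace{\begin{pmatrix}E_0-\beta\alpha+t\alpha^\dagger\beta^\dagger&t\beta-t\alpha^\dagger\\ \alpha-\beta^\dagger&1-t\end{pmatrix}}_{\Eul(\widetilde Q,\widetilde d)}.
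\]
The two outer factors on the left are invertible over $\Lambda$.
\end{proof}

\subsection{Rigid potentials and mutation}

We recall some notions from \cite{DWZ}, over the field $\C$. A \emph{potential} $W$ on $Q$ is a possibly infinite linear combination of cycles of positive length. Potentials are considered up to \emph{cyclic equivalence}, that is, up to rotating their cycles. The \emph{cyclic derivative} with respect to an arrow $a$ is defined on a cycle $\gamma$ by
\[
\partial_a\gamma:=\sum_{\gamma=xay}yx,
\]
where $x,y$ are paths. The \emph{Jacobian ideal} $J(W)$ is the closed two-sided ideal generated by all the $\partial_aW$ in the path algebra, completed with respect to path length. The potential $W$ is \emph{rigid} if every potential on $Q$ is cyclically equivalent to an element of $J(W)$, cf.~\cite[(8.1)]{DWZ}.

\begin{definition}[Rigid grading]\label{def:rigid}
A potential has \emph{degree one} for a grading $d$ if every cycle occurring in it has degree one. A grading of a $2$-acyclic quiver is \emph{rigid} if some rigid potential has degree one for it.\hfill$\Box$
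\end{definition}

The mutation of $(Q,W)$ at $k$ is formed by putting the potential $[W]+\sum[ba]a^*b^*$ on $\widetilde Q$ and splitting off a trivial summand. Here $[W]$ is $W$ with each passage $ba$ through $k$ replaced by $[ba]$. We need only the following general properties of this operation.

\begin{theorem}[\cite{AO,DWZ}]\label{thm:QP}
Let $(Q,d)$ be a $2$-acyclic graded quiver, $W$ a potential of degree one, and $k\in Q_0$. The mutation of $(Q,W)$ at $k$ is represented by a pair $(Q',W')$ with a grading $d'$ such that:
\begin{enumerate}
\item $W'$ has degree one for $d'$, and $(Q',d')$ is obtained from $(\widetilde Q,\widetilde d)$ by successively deleting $2$-cycles of degree one;
\item if $W$ is rigid, then $W'$ is rigid and $Q'$ is $2$-acyclic.
\end{enumerate}
\end{theorem}

Part (2) is \cite[Corollary 6.11 and Proposition 8.1]{DWZ}. Part (1) is the graded splitting theorem applied to the premutation \cite[Theorem 6.6 and Proposition 6.7]{AO}. The deleted $2$-cycles have degree one because the potential of the trivial summand is a perfect pairing between opposite arrows. Being of degree one, it pairs degree $r$ with degree $1-r$.

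\begin{proposition}[Transport of rigid gradings]\label{prop:transport}
Let $d$ be a rigid grading of $Q$ and let $Q'\in[Q]$. Then $Q'$ has a rigid grading $d'$ with
\[
\coker\Eul(Q',d')\cong\coker\Eul(Q,d).
\]
\end{proposition}

\begin{proof}
It is enough to treat a single mutation $\mu_k$. Apply Theorem~\ref{thm:QP} to a rigid potential of degree one. The resulting quiver is $2$-acyclic and comes from $\widetilde Q$ by deleting $2$-cycles, so it is $\mu_k(Q)$. Its grading is rigid, and the cokernel is unchanged by parts (3) and (2) of Lemma~\ref{lem:operations}.
\end{proof}

\section{Existence and uniqueness of rigid gradings for divides}\label{sec:divides}

We now turn to quivers of divides. After describing their standard grading, we prove that it is rigid for scannable divides (Proposition~\ref{prop:existence}). We then show that a trace condition excludes all other rigid gradings (Proposition~\ref{prop:uniqueness}). The divides in this section need not come from singularities.

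\subsection{Divides and their graded quivers}\label{ssec:standard}

A divide $D$ is a generic immersion of intervals and circles in a disk, as in \cite[Section 2]{FPST}. Its double points are its \emph{nodes}, and they cut $D$ into \emph{edges}. A \emph{region} is a component of the complement of $D$ that does not meet the boundary of the disk. We call an edge \emph{inner} if it has regions on both sides. A \emph{corner} is a quadrant at a node that lies in a region.

Color the components of the complement $\oplus$ and $\ominus$ in checkerboard fashion, and color the nodes $\bullet$. The vertices of $Q(D)$ are the nodes and the regions \cite[Definition 4.2]{FPST}. Each corner gives an arrow between its node and its region, and each inner edge gives an arrow between its two regions. The arrows are directed by the rule
\[
\ominus\longrightarrow\bullet\longrightarrow\oplus\longrightarrow\ominus .
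\]
In particular, the length of every cycle is a multiple of three. Everything below holds for either checkerboard coloring.

\begin{definition}[Standard grading]\label{def:standard}
The grading $d_D$ of $Q(D)$ is $1$ on the arrows $\oplus\to\ominus$ and $0$ on all others. Thus every $3$-cycle has degree one.\hfill$\Box$
\end{definition}

Number the vertices $1,\dots,n$, listing the colors in the order $\ominus,\bullet,\oplus$. Let $N$ be the strictly upper triangular matrix in which $N_{ij}$, for $i<j$, is the number of arrows between $i$ and $j$. Set
\begin{equation}\label{eq:H}
S:=I+N,\qquad H_D:=S^{-1}S^{\tp}\in\mathrm{GL}_n(\Z).
\end{equation}
Let $P$ be the set of ordered pairs $(a,b)$ of arrows with the same source and the same target, including the pairs $(a,a)$. Let $T$ be the set of $3$-cycles of $Q(D)$ up to rotation.

\begin{lemma}\label{lem:standard}
For every divide $D$:
\begin{enumerate}
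\item $\coker\Eul(Q(D),d_D)$ is isomorphic to $\Z^n$ with $t$ acting by $H_D$;
\item $\tr H_D=n-|P|+|T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $i<j$. The entries $(i,j)$ and $(j,i)$ of the Euler matrix are $tN_{ij}$ and $-N_{ij}$ if one of $i,j$ is a node. They are $-tN_{ij}$ and $N_{ij}$ if both are regions. Changing the signs of the rows and columns of the nodes therefore gives
\[
(1-t)I+N^{\tp}-tN=S^{\tp}-tS=S(H_D-tI),
\]
whose cokernel is as stated.

For (2), no arrow joins vertices of equal color, so $N^3=0$. Hence
\[
\tr H_D=\tr\bigl((I-N+N^2)(I+N^{\tp})\bigr)=n-\sum_{i<j}N_{ij}^2+\sum_{i<j<k}N_{ij}N_{jk}N_{ik}.
\]
The two sums are $|P|$ and $|T|$.
\end{proof}

\subsection{Existence for scannable divides}\label{ssec:existence}

A divide is \emph{scannable} if it can be drawn as a wiring diagram with U-turns at its two ends \cite[Section 11]{FPST}. In detail, over the interval $0\le x\le1$ it is a union of graphs of functions, and its nodes have distinct $x$-coordinates in $(0,1)$. On each side of this strip, some disjoint pairs of neighboring strand ends are joined by U-turns. The remaining ends run to the boundary without further crossings.

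\begin{proposition}[Existence]\label{prop:existence}
If $D$ is scannable, then $d_D$ is a rigid grading of $Q(D)$.
\end{proposition}

\begin{proof}
Each end of an inner edge $e$ determines a $3$-cycle, made of the arrow of $e$ and the arrows of the two corners adjacent to that end. Call these $3$-cycles \emph{elementary}, and let $W$ be their sum. It has degree one for $d_D$, and we show that it is rigid. Note that an arrow lies in at most two elementary cycles, since an edge has two ends and a corner has two sides.

Each region lies between two consecutive strands and has a single right end, which is a node or a U-turn. Order the vertices from left to right, placing a node at its own position and a region just before its right end. The regions ending in U-turns come last, in any order. For a node $v$, write $v_\ell,v_r,v_t,v_b$ for the components containing its left, right, top and bottom quadrants. Whenever these are regions,
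\begin{equation}\label{eq:order}
v_\ell<v<v_r,\ v_t,\ v_b.
\end{equation}
An inner edge cannot reach $x=0$ or $x=1$, because a strand end belongs to at most one U-turn, which closes off only one of its two sides. So every inner edge runs rightwards from a node to a later node.

\smallskip
\noindent\emph{Claim. Let $p\to u\to q$ be a path with $u<p$ and $u<q$. It is part of an elementary cycle, with third arrow $c:q\to p$. If $c$ lies in a second elementary cycle, then the rest of that cycle is a path $p\to u'\to q$ with $u'>u$.}
\smallskip

The vertices $p,u,q$ have three different colors. There are two cases, drawn in Figure~\ref{fig:sweep}.

Suppose that $u$ is a node $v$. By \eqref{eq:order}, the path does not use the left corner of $v$. As $v_t$ and $v_b$ have the same color, it uses the right corner and one of the top and bottom corners. The edge $e$ between these two corners is inner, and we take $c$ to be its arrow. The second elementary cycle containing $c$ passes through the right endpoint $u'$ of $e$, and $u'>u$.

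Suppose that $u$ is a region, and consider an arrow joining it to a later vertex. If the arrow comes from a corner at a node $v$, then this is the left corner by \eqref{eq:order}, so $u=v_\ell$. If it comes from an inner edge with right endpoint $v$, then it joins $v_\ell$ to $v_t$ or $v_b$, and \eqref{eq:order} again gives $u=v_\ell$. In either case $v$ is the right end of $u$, so it is the same node for both arrows of the path. As $v_t$ and $v_b$ have the same color, the path uses the left corner of $v$ and one of the two edges entering $v$ from the left, say the upper one. We take $c$ to be the arrow of the top corner of $v$. A second elementary cycle contains $c$ exactly when $v_r$ is a region, and then $u'=v_r>u$. This proves the Claim.

\smallskip
Now let $\gamma$ be a cycle of length $m$. Choose a passage $p\to u\to q$ of $\gamma$ through its earliest vertex $u$. By the Claim, $\partial_cW$ is either this path or its sum with a path $p\to u'\to q$, where $u'>u$. So, up to rotation and modulo $J(W)$, the cycle $\gamma$ equals $0$ or $-\gamma'$, where $\gamma'$ is a cycle of length $m$ with one vertex moved later. The sum of the ranks of the $m$ vertices in our order increases at each step and is at most $mn$. Hence the process ends at $0$.

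Thus $\gamma$ is cyclically equivalent to an element of $J(W)$ made of paths of length $m$. Since $J(W)$ is closed, we may sum over all lengths, and every potential is cyclically equivalent to an element of $J(W)$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[vtx/.style={circle,fill=white,inner sep=1pt,font=\small}]
\begin{scope}
\draw[gray] (-0.7,-0.7)--(2.3,2.3);
\draw[gray] (-0.7,0.7)--(0.7,-0.7);
\draw[gray] (0.9,2.3)--(2.3,0.9);
\node[vtx] (v) at (0,0) {$v$};
\node[vtx] (w) at (1.6,1.6) {$u'$};
\node[vtx] (vt) at (0,1.6) {$v_t$};
\node[vtx] (vr) at (1.6,0) {$v_r$};
\draw[red,very thick] (vt)--(v)--(vr);
\draw[blue,very thick,dashed] (vt)--(w)--(vr);
\draw (vt)--(vr) node[pos=0.25,right] {$c$};
\end{scope}
\begin{scope}[xshift=6.5cm,yshift=0.4cm]
\draw[gray] (-1.1,-1.1)--(1.4,1.4);
\draw[gray] (-1.4,1.4)--(1.1,-1.1);
\node[vtx] (x) at (0,0) {$v$};
\node[vtx] (xl) at (-1.6,0) {$v_\ell$};
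\node[vtx] (xr) at (1.6,0) {$v_r$};
\node[vtx] (xt) at (0,1.6) {$v_t$};
\draw[red,very thick] (x)--(xl)--(xt);
\draw[blue,very thick,dashed] (x)--(xr)--(xt);
\draw (x)--(xt) node[midway,right] {$c$};
\end{scope}
\end{tikzpicture}
\caption{The two cases of the Claim: $u=v$ (left) and $u=v_\ell$ (right). The divide is gray. The relation $\partial_cW$ trades the solid red path for the dashed blue one.}
\label{fig:sweep}
\end{figure}

\subsection{Uniqueness by a dimension count}\label{ssec:uniqueness}

The next result does not require the divide to be scannable.

\begin{proposition}[Uniqueness]\label{prop:uniqueness}
Let $D$ be a divide such that $Q(D)$ is connected and $\tr H_D=1$. Then every rigid grading $d$ of $Q(D)$ is gauge equivalent to $d_D$.
\end{proposition}

\begin{proof}
Let $W$ be a rigid potential of degree one for $d$. Let $\pi$ be the continuous linear map from the completed path algebra to $\C^T$ that sends each $3$-cycle to its rotation class and every other path to zero. Write $\pi(W)=\sum_{\gamma\in T}w_\gamma\gamma$, and define a linear map on basis vectors by
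\[
\varphi:\C^P\longrightarrow\C^T,\qquad \varphi(a,b):=\pi(b\,\partial_aW).
\]
Since $\pi$ is constant on cyclic equivalence classes, rigidity gives $\pi(J(W))=\C^T$. Every path in $\partial_aW$ has length at least two, and runs from the target of $a$ to its source. So, for paths $x$ and $y$, the element $\pi(x\,\partial_aW\,y)$ can be non-zero only if one of $x,y$ is trivial and the other is an arrow $b$ with $(a,b)\in P$. When it is non-zero, it equals $\varphi(a,b)$. Hence $\varphi$ is surjective, and Lemma~\ref{lem:standard}(2) gives
\begin{equation}\label{eq:kernel}
\dim\ker\varphi=|P|-|T|=n-\tr H_D=n-1.
\end{equation}

For a function $\eta:Q(D)_1\to\C$, let $\eta(\gamma)$ be its sum over the arrows of $\gamma$. Then
\[
\varphi\Bigl(\sum_a\eta(a)\,(a,a)\Bigr)=\sum_{\gamma\in T}\eta(\gamma)\,w_\gamma\,\gamma .
\]
So the space $V$ of those $\eta$ with $\eta(\gamma)=0$ whenever $w_\gamma\neq0$ embeds in $\ker\varphi$. It contains all coboundaries, and these form a space of dimension $n-1$ because $Q(D)$ is connected. By \eqref{eq:kernel}, every element of $V$ is a coboundary.

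If $w_\gamma\ne0$, then $d(\gamma)=1=d_D(\gamma)$. Thus $d-d_D\in V$, and $d-d_D=\delta g$ for some $g:Q(D)_0\to\C$. Subtract a constant so that $g$ vanishes at one vertex. As $\delta g$ is integral and $Q(D)$ is connected, $g$ is then integral.
\end{proof}

\section{Real Morsifications and the proof of the Main Theorem}\label{sec:proof}

It remains to apply Sections~\ref{sec:gradings} and~\ref{sec:divides} to divides that come from singularities. We first state the known facts that allow this.

\subsection{Monodromy and triangle moves}

\begin{theorem}[A'Campo, Gabrielov, Gusein-Zade]\label{thm:classical}
Let $D$ be the divide of a real Morsification of an isolated plane curve singularity, with Milnor fiber $F$ and monodromy $h_*$ on $H_1(F;\Z)$. Then:
\begin{enumerate}
\item in a suitable basis of $H_1(F;\Z)$, the matrix of $h_*$ is the matrix $H_D$ of \eqref{eq:H};
\item $Q(D)$ is connected;
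\item $\tr h_*=1$.
\end{enumerate}
\end{theorem}

Part (1) expresses that the graph underlying $Q(D)$ is a Dynkin diagram of the singularity \cite{AC75,GZ}; see also \cite[Section 4.1]{AGV}. It is written in this matrix form in \cite{AC00,AC03}, where listing the colors in the opposite order exchanges $S$ and $S^{\tp}$. Part (2) is the connectedness of Dynkin diagrams \cite{Gabrielov}, cf.~\cite[Section 2]{FPST}. Part (3) says that the Lefschetz number $1-\tr h_*$ vanishes at a singular point \cite{AC73}.

A \emph{triangle move} pushes one side of a triangular region of a divide across the opposite node. A divide is \emph{malleable} if some sequence of triangle moves makes it scannable \cite[Definition 14.9]{FPST}.

\begin{theorem}[{\cite[Section 14]{FPST}}]\label{thm:triangle}
Divides related by triangle moves, with corresponding checkerboard colorings, have mutation equivalent quivers.
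\end{theorem}

\subsection{Proof of the Main Theorem}

We first show how the module is read from any quiver in the mutation class.

\begin{theorem}\label{thm:formula}
Let $D$ be the divide of a real Morsification of an isolated plane curve singularity $(C,0)$, and let $Q\in[Q(D)]$.
\begin{enumerate}
\item If $D$ is malleable, then $Q$ has a rigid grading.
\item Whether or not $D$ is malleable, every rigid grading $d$ of $Q$ satisfies
\[
\boxed{\;\coker\Eul(Q,d)\cong\bigl(H_1(F;\Z),h_*\bigr).\;}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), Theorem~\ref{thm:triangle} gives a scannable divide $D_0$ with $Q\in[Q(D_0)]$. The quiver $Q(D_0)$ has a rigid grading by Proposition~\ref{prop:existence}, and hence so does $Q$ by Proposition~\ref{prop:transport}.

For (2), Proposition~\ref{prop:transport} carries $d$ to a rigid grading $d'$ of $Q(D)$ with the same cokernel. By Theorem~\ref{thm:classical}, the quiver $Q(D)$ is connected and $\tr H_D=1$. So $d'$ is gauge equivalent to $d_D$ by Proposition~\ref{prop:uniqueness}. Lemma~\ref{lem:operations}(1), Lemma~\ref{lem:standard}(1) and Theorem~\ref{thm:classical}(1) now give, in turn,
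\[
\coker\Eul(Q(D),d')\cong\coker\Eul(Q(D),d_D)\cong(\Z^n,H_D)\cong\bigl(H_1(F;\Z),h_*\bigr).\qedhere
\]
\end{proof}

Let $D,D'$ be as in the Main Theorem, and choose $Q\in[Q(D)]=[Q(D')]$. Since $D$ is malleable, $Q$ has a rigid grading $d$ by Theorem~\ref{thm:formula}(1). Applying Theorem~\ref{thm:formula}(2) to $D$ and to $D'$ shows that both integral monodromy modules are isomorphic to $\coker\Eul(Q,d)$.\hfill$\Box$

\section{Comments and examples}\label{sec:comments}

We close with the consequence for the Main Conjecture, two small examples, and the limits of the argument.

\subsection{Irreducible singularities}

\begin{corollary}
The implication $(ii)\Rightarrow(i)$ of the Main Conjecture holds if $(C,0)$ is irreducible and $D$ is malleable, with no further hypothesis on $(C',0)$ or $D'$.
\end{corollary}

\begin{proof}
By the Wang sequence of the Milnor fibration, the rank of $\coker(h_*-\mathrm{id})$ is one less than the number of branches. The Main Theorem thus shows that $(C',0)$ is irreducible, and that the two monodromies have the same characteristic polynomial. For irreducible singularities this polynomial is a complete topological invariant \cite{Burau,Le}.
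\end{proof}

\subsection{Two examples}

The $D_4$ singularity $x(x^2+y^2)=0$ has a divide consisting of a circle and a line through its center. There are two nodes $v_1,v_2$ and two regions $R_\oplus,R_\ominus$. The arrows $R_\ominus\to v_i\to R_\oplus$ have degree zero, and $R_\oplus\to R_\ominus$ has degree one. Here $n-|P|+|T|=4-5+2=1$, as it must be. Premutation at $R_\oplus$ creates two arrows $v_i\to R_\ominus$ of degree one, which cancel the arrows $R_\ominus\to v_i$. What remains is a star with three leaves. Its Euler matrix has determinant
\[
(1-t)^4+3t(1-t)^2=(t-1)(t^3-1),
\]
the characteristic polynomial of the monodromy of $D_4$.

Rigid gradings need not be unique when the trace condition fails. Take the quiver with arrows $a,a':1\to2$, $b:2\to3$ and $c:3\to1$, for which $n-|P|+|T|=3-6+2=-1$. The potential $W=cba$ is rigid, because every cycle contains $\partial_aW=cb$ after a rotation. The degree of $a'$ is unconstrained, so there are infinitely many gauge classes of rigid gradings.

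\subsection{Scope of the argument}

Malleability is used only in Theorem~\ref{thm:formula}(1), to produce one rigid grading in the mutation class. It could be dropped altogether if $d_D$ were known to be rigid for every real Morsification, which we have not proved. The article \cite{Casals} also treats the links of plabic fences that do not come from singularities, and we do not reprove that separate result.

\end{document}
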